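\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\boldsymbol{\zeta}}

\title{The Complexity of the Nelder--Mead Method\\ under Small Random Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nelder--Mead method can converge to a nonstationary point of a strongly convex function with Lipschitz continuous gradient.
We prove that an arbitrarily small random perturbation of its search direction removes this failure in every dimension $n$ and gives the method a polynomial complexity.
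The standard coefficients and acceptance tests are kept, and there is no sufficient decrease condition, restart, or test on the shape of the simplex.
With perturbations of relative size $\xi$, the expected number of function evaluations needed to reach an optimality gap $\eta$ is $\mathrm{poly}(n,1/\xi)/\eta$ for convex functions and $\mathrm{poly}(n,1/\xi)\log(1/\eta)$ for strongly convex ones.
If a shrink is also forced with a small probability, an $\varepsilon$-stationary point of a nonconvex function is found with $\mathrm{poly}(n,1/\xi)/\varepsilon^2$ evaluations in expectation.
We also show that a polynomial dependence on $1/\xi$ is unavoidable.
The upper bounds hold for initial simplices of any shape, including degenerate ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Nelder--Mead method \cite{NM} is among the most widely used algorithms in derivative-free optimization (DFO).
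To minimize $f:\R^n\to\R$, it maintains the $n+1$ vertices of a simplex and moves the worst one along the line through the centroid of the others.
Depending on a few comparisons of function values, the simplex is reflected, expanded, contracted, or shrunk.
This paper bounds the number of function evaluations that these rules need when $f\in C^{1,1}_\nu(\R^n)$, meaning that $f$ is differentiable and, for a constant $\nu>0$,
\begin{equation}\label{eq:Lip}
\|Df(\bu)-Df(\bv)\|\le\nu\|\bu-\bv\|\quad\text{for all }\bu,\bv\in\R^n .
\end{equation}

Our motivation is the gap between the simplex methods that have been analyzed and the one that is used.
Cao, Wen, and Yuan \cite{CWY} applied their bounds on the error of linear extrapolation to obtain the first complexity result for a simplex method.
Their method only reflects a regular simplex.
Cao, Hu, and Wang \cite{CHW} added shrink steps, still with a regular simplex, and noted that no complexity bound was known for the Nelder--Mead method or its variants.
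The difficulty lies in the expansions and contractions, which change the shape of the simplex.

In fact, no such bound can hold for the method as it stands.
McKinnon \cite{McK} showed that, from a suitable triangle, it converges to the nonstationary point $(0,0)$ of the function
\begin{equation}\label{eq:McK}
f(u_1,u_2)=360\min(u_1,0)^2+6\max(u_1,0)^2+u_2+u_2^2 ,
\end{equation}
which is strongly convex and satisfies \eqref{eq:Lip}.
The known convergent variants watch for such behavior and overrule the Nelder--Mead decisions when it occurs.

We show that these decisions need not be overruled.
It is enough to add to the search direction a random vector whose length is at most $\xi$ times the size of the simplex, where $\xi>0$ can be as small as one likes.
The question is in the spirit of the smoothed analysis of the simplex method for linear programming \cite{ST}, although here each step is perturbed rather than the input.
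Random directions do not by themselves make a direct search converge, because its step size may still collapse \cite{HZ}.
The Nelder--Mead method does not even have a step size parameter, and the central part of our analysis shows that its own rules enlarge a simplex that is too small, whatever its shape.

The main contributions are the following. Here $\tilde{\mathcal O}$ hides powers of $\log(n/\xi)$ and an additive term that is logarithmic in the size of the initial simplex.
\begin{enumerate}
\item For every $n$ and every $\xi\in(0,1/2]$, the perturbed method converges almost surely on each $\mu$-strongly convex $f\in C^{1,1}_\nu(\R^n)$. It reaches an optimality gap $\eta$ with $\tilde{\mathcal O}(n^9\xi^{-2}(\nu/\mu)\log(1/\eta))$ evaluations in expectation. For convex $f$ with an initial level set of radius $R$, the bound is $\tilde{\mathcal O}(n^9\xi^{-2}\nu R^2/\eta)$ (Theorem~\ref{thm:convex}).
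\item Suppose that $\xi$ is small and a shrink is forced with probability $8\xi$ in each iteration. Then the method finds an $\varepsilon$-stationary point of any $f\in C^{1,1}_\nu(\R^n)$ with initial gap $\Delta$ using $\tilde{\mathcal O}(n^8\xi^{-4}\nu\Delta/\varepsilon^2)$ evaluations in expectation (Theorem~\ref{thm:nonconvex}).
\item The dependence on $1/\xi$ in the first result cannot be made polylogarithmic. Even for $f(\bu)=\|\bu\|^2$ in the plane, $\Omega(\xi^{-1/3})$ iterations can be necessary (Theorem~\ref{thm:lower}).
\end{enumerate}
As far as we know, these are the first complexity bounds in dimensions $n\ge2$ for a method that follows the Nelder--Mead rules.

After a review of the literature, Section~\ref{sec:prelim} collects the notation and two facts about random points in a ball.
Section~\ref{sec:method} describes the method.
Section~\ref{sec:growth} proves that small simplices grow.
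The complexity bounds are derived in Section~\ref{sec:complexity}, and Section~\ref{sec:discussion} discusses what remains open.

\subsection{Related Work}

Simplex methods originate in \cite{SHH}.
For the unmodified Nelder--Mead method on strictly convex functions with bounded level sets, convergence to the minimizer is proved in \cite{LRWW} when $n=1$, and the diameters are shown there to tend to zero when $n=2$.
With expansions forbidden, convergence for $n=2$ is proved in \cite{LPW} for $C^2$ functions with positive definite Hessian and bounded level sets.
Convergence of the sequence of simplices in low dimensions is studied through matrix products in \cite{Gal}.

A second line of work adds safeguards.
Stagnation is detected by a sufficient decrease test and treated by restarts in \cite{Kel}.
Convergence to stationary points is obtained in \cite{Tse} with a fortified descent condition and control of the interior angles, in \cite{PCB} with frames, and in \cite{BPT} with grids.
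These results give no complexity bounds.

The idea of perturbing the method at random is not ours.
Fajfar, B\H{u}rmen, and Puhan \cite{FBP} perturbed the centroid and observed a marked improvement in numerical tests with well over one hundred variables.
Our perturbation differs from theirs in its details, and we know of no earlier convergence proof for a scheme of this kind.

The outline of our argument, which treats small and large steps separately and combines the logarithm of a step size with the progress in $f$, comes from the drift analysis of evolution strategies \cite{AAG,MFSA}.
The importance of step size growth on linear functions is emphasized in \cite{AH}, and a related counting argument is used for direct search in \cite{GRVZ}.
In those methods the step size is a parameter that is multiplied by a known factor after each success or failure.
Our new ingredient is a quantity that can take its place for a simplex of arbitrary shape.

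\section{Notation and Preliminaries}\label{sec:prelim}

Vectors are written in boldface, $\|\cdot\|$ is the Euclidean norm, and logarithms are natural.
We put $N=n+1$ and $s_+=\max(s,0)$.
The letter $C$ denotes an absolute constant that may change from line to line.

We use the following standard consequence of \eqref{eq:Lip} (see \cite{Nes}):
\begin{equation}\label{eq:Taylor}
|f(\bv)-f(\bu)-Df(\bu)\cdot(\bv-\bu)|\le\frac\nu2\|\bv-\bu\|^2 .
\end{equation}
It implies $\|Df(\bu)\|^2\le2\nu(f(\bu)-f^\star)$ whenever $f^\star$ is a lower bound on $f$.
We also use an elementary identity.
If $\bu_1,\dots,\bu_N$ are vectors or numbers with mean $\bar\bu$, and the first $n$ of them have mean $\bv$, then
\begin{equation}\label{eq:var}
\sum_{i=1}^N\|\bu_i-\bar\bu\|^2=\sum_{i=1}^n\|\bu_i-\bv\|^2+\frac nN\|\bu_N-\bv\|^2 .
\end{equation}

\begin{lemma}\label{lem:marginal}
Let $\bz$ be uniform in the unit ball of $\R^n$, and let $\|\bu\|=1$.
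The distribution of $\bu\cdot\bz$ is a mixture of uniform distributions on intervals $[-r,r]$, and its density is at most $\sqrt N/2$.
\end{lemma}
\begin{proof}
The density is proportional to $(1-s^2)^{(n-1)/2}$ on $[-1,1]$.
Its superlevel sets are symmetric intervals, which gives the mixture.
Its maximum is $\Gamma(\frac{N+1}2)/(\sqrt\pi\,\Gamma(\frac N2))$.
This is at most $\sqrt{N/(2\pi)}$, because $\Gamma(s+\frac12)\le\sqrt s\,\Gamma(s)$ by the log-convexity of $\Gamma$.
\end{proof}

The next lemma will replace a sufficient decrease condition.
It shows that a random point with a large gradient is unlikely to improve on a given value by only a tiny amount.

\begin{lemma}\label{lem:slab}
Assume $f\in C^{1,1}_\nu(\R^n)$, and let $\xx$ be uniform in a ball of radius $r$.
For all $h\in\R$ and $s,\varepsilon>0$,
\[
\Prob\big(h-s<f(\xx)<h,\ \|Df(\xx)\|\ge\varepsilon\big)\le\frac{ns}{2\varepsilon}\Big(\frac1r+\frac\nu\varepsilon\Big).
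\]
\end{lemma}
\begin{proof}
Let $A$ be the set of points that satisfy both conditions.
Let $\chi$ be the function $f-h+s/2$ truncated to $[-s/2,s/2]$, and let $\bv=Df/\max(\|Df\|,\varepsilon)$.
The field $\bv$ is the projection of $Df/\varepsilon$ onto the unit ball, so it is $(\nu/\varepsilon)$-Lipschitz.
We have $D\chi=Df$ where $h-s<f<h$, and $D\chi=\mathbf 0$ almost everywhere else. Hence, almost everywhere,
\[
\operatorname{div}(\chi\bv)=D\chi\cdot\bv+\chi\operatorname{div}\bv\ge\varepsilon 1_A-\frac s2\cdot\frac{n\nu}\varepsilon .
\]
The divergence theorem holds for locally Lipschitz fields, and the ratio of the surface area of the ball to its volume is $n/r$.
Since $\|\chi\bv\|\le s/2$, the average of the left-hand side over the ball is at most $ns/(2r)$.
\end{proof}

\section{The Perturbed Nelder--Mead Method}\label{sec:method}

By a \emph{simplex} we mean a list $\Theta$ of $N$ points of $\R^n$ that are not all equal.
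Affine independence is not required.
The points are labeled so that $f_i=f(\xx_i)$ satisfies $f_1\le\dots\le f_N$, with ties broken by any fixed rule.
The \emph{center} and the \emph{size} of $\Theta$ are
\[
\bar\xx=\frac1N\sum_{i=1}^N\xx_i\qquad\text{and}\qquad\delta=\Big(\sum_{i=1}^N\|\xx_i-\bar\xx\|^2\Big)^{1/2}.
\]

\begin{algorithm}[ht]
\caption{The Perturbed Nelder--Mead Method}\label{alg}
\textbf{Input:} the function $f$, a simplex $\Theta_0$, and parameters $\xi\in(0,1/2]$ and $p\in[0,1)$.

For $k=0,1,\dots$, obtain $\Theta_{k+1}$ from $\Theta_k$ as follows. All random choices are independent.
\begin{enumerate}
\item Sort the vertices, and compute the size $\delta$ and the centroid $\bc=\frac1n\sum_{i=1}^n\xx_i$.
\item Draw $\bz$ uniformly from the unit ball, and put
\[
\bd=\bc-\xx_N+\xi\delta\bz,\qquad\xx(t)=\bc+t\bd,\qquad F(t)=f(\xx(t)).
\]
\item With probability $p$, shrink. Otherwise evaluate $F(1)$ and apply one of these rules.
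\begin{enumerate}
\item If $F(1)<f_1$, accept $\xx(2)$ if $F(2)<F(1)$, and accept $\xx(1)$ otherwise.
\item If $f_1\le F(1)<f_n$, accept $\xx(1)$.
\item If $f_n\le F(1)<f_N$, accept $\xx(\frac12)$ if $F(\frac12)\le F(1)$, and shrink otherwise.
\item If $f_N\le F(1)$, accept $\xx(-\frac12)$ if $F(-\frac12)<f_N$, and shrink otherwise.
\end{enumerate}
\end{enumerate}
An accepted point replaces $\xx_N$. A shrink replaces every $\xx_i$ by $(\xx_1+\xx_i)/2$.
\end{algorithm}

Setting $\xi=p=0$ in Algorithm~\ref{alg} gives the standard method as stated in \cite{LRWW}.
We may take $p=0$ for convex functions, and then the term $\xi\delta\bz$ is the only change.
The four points $\xx(t)$ with $t\in\{-\frac12,\frac12,1,2\}$ are the \emph{trial points}, and accepting $\xx(2)$ is an \emph{expansion}.
An accepted point always has a value less than $f_N$, and the best value $f_1$ never increases.
An iteration costs at most two evaluations, plus $n$ if it is a shrink.

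In this section and the next we study a single iteration and assume $f\in C^{1,1}_\nu(\R^n)$.
Primes mark the quantities of the next simplex, and probabilities are conditional on the current one.

\begin{lemma}\label{lem:size}
In every iteration, $\delta/4\le\delta'\le3\delta$ and $\|\bar\xx'-\bar\xx\|\le3\delta$, and the trial points lie within $5\delta$ of $\bar\xx$.
A shrink gives $\delta'=\delta/2$, and every iteration other than an expansion gives $\delta'\le(1+\xi)\delta$.
\end{lemma}
\begin{proof}
Let $T=\sum_{i\le n}\|\xx_i-\bc\|^2$.
By \eqref{eq:var}, $\delta^2=T+\frac nN\|\bc-\xx_N\|^2$.
Thus $\|\bd\|\le(\sqrt2+\xi)\delta\le2\delta$.
The vertices and $\bc$ lie within $\delta$ of $\bar\xx$, so the trial points lie within $5\delta$.
A shrink halves $\delta$ and moves the center by at most $\delta/2$.

If $\xx(t)$ is accepted, the center moves by at most $6\delta/N$, and $\delta'^2=T+\frac nNt^2\|\bd\|^2$.
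By the triangle inequality in $\R^2$, the number $(T+\frac nN\|\bd\|^2)^{1/2}$ lies between $(1-\xi)\delta$ and $(1+\xi)\delta$.
The remaining claims follow from $\frac12\le|t|\le2$ and $\xi\le\frac12$.
\end{proof}

We measure function values from the mean $\phi=\frac1n\sum_{i\le n}f_i$ of the best $n$ of them. Put
\begin{equation}\label{eq:amb}
y_i=f_i-\phi,\qquad m=-y_1,\qquad a=y_N,\qquad\bg=Df(\bar\xx),\qquad b=a-\xi\delta\,\bg\cdot\bz .
\end{equation}
Then $m\ge0$ and $0\le y_n\le a$.
If $f$ were affine, $F(t)$ would equal $\phi-tb$.
We bound the error of this extrapolation by expanding $f$ about a single point, as in \cite[Section~4]{CWY}.

\begin{lemma}\label{lem:extra}
Each trial point satisfies $|F(t)-\phi+tb|\le15\nu\delta^2$.
\end{lemma}
\begin{proof}
Let $q(\bu)=f(\bu)-f(\bar\xx)-\bg\cdot(\bu-\bar\xx)$. Then
\[
F(t)-\phi+tb=q(\xx(t))-\frac{1+t}n\sum_{i=1}^nq(\xx_i)+t\,q(\xx_N).
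\]
By \eqref{eq:Taylor} and Lemma~\ref{lem:size}, this is at most $(25+3+2)\nu\delta^2/2$ in absolute value.
\end{proof}

\section{The Growth of Small Simplices}\label{sec:growth}

The size $\delta$ alone is a poor substitute for a step size, since a simplex can be long in directions in which $f$ hardly varies.
We work with the variation of the function values instead.
With $\bar f=\frac1N\sum_if_i$, define
\begin{equation}\label{eq:V}
W=\frac Nn\sum_{i=1}^N(f_i-\bar f)^2,\qquad V=W-\kappa m^2,\qquad\kappa=\frac1{100n}.
\end{equation}
We call $V$ the \emph{spread}; it is nonnegative by \eqref{eq:B} below.
On an affine function, an unperturbed expansion increases $W$, whereas an unperturbed reflection preserves $W$ and decreases $m$.
The spread is designed to increase in both cases.

The following parameters are used in the rest of the paper:
\[
H=\log\frac N\xi>1,\qquad\gamma=\frac1{1600N^3},\qquad\alpha=\frac{\gamma\xi}{200\sqrt N}.
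\]
Note that $\log(1/\alpha)\le CH$. We convert the spread into a length by setting
\begin{equation}\label{eq:U}
G=\|\bg\|+\nu\delta,\qquad U=\log\Big(\frac{\sqrt V}G+\alpha\delta\Big).
\end{equation}
By \eqref{eq:Taylor}, $|f_i-f(\bar\xx)|\le G\|\xx_i-\bar\xx\|$. Since $W\le2\sum_i(f_i-f(\bar\xx))^2$, it follows that
\begin{equation}\label{eq:Ubounds}
W\le2G^2\delta^2\qquad\text{and}\qquad\alpha\delta\le e^U\le2\delta .
\end{equation}
The main theorem of this section says that $U$ drifts upward whenever the simplex is small compared with the gradient.

\begin{theorem}\label{thm:growth}
There is an absolute constant $c_0\in(0,1)$ with the following property.
Assume $f\in C^{1,1}_\nu(\R^n)$, and let
\begin{equation}\label{eq:params}
0\le p\le\frac{c_0}{N^3H},\qquad\theta=\frac{c_0\xi}{N^4H}.
\end{equation}
If $\nu\delta\le\theta\|\bg\|$, then $\E U'\ge U+\gamma/4$, and the iteration is a shrink with probability at most $1/N$.
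\end{theorem}

\subsection{The Affine Model}

By \eqref{eq:var}, $V=B+a^2$, where $B=\frac Nn\sum_{i\le n}y_i^2-\kappa m^2$. We have
\begin{equation}\label{eq:B}
m^2\le B\le Nma .
\end{equation}
The first inequality holds because $y_1^2=m^2$ and $\kappa\le1/n$.
The second follows from $\sum_{i\le n}(y_i+m)(a-y_i)\ge0$ and $\sum_{i\le n}y_i=0$.

\begin{lemma}\label{lem:S}
Let $S(y)$ be the spread of the values $f_1,\dots,f_n,\phi+y$. Then $\sqrt S$ is $2$-Lipschitz, and
\begin{align*}
B+0.99y^2\le S(y)&\le W+y^2&&\text{for all }y\in\R,\\
S(y)&\ge B+y^2+\kappa m|y|/n&&\text{for }-m\le y\le0 .
\end{align*}
\end{lemma}
\begin{proof}
For the new values, $m$ becomes $\tilde m(y)=\max(m,-y)-(y_n-y)_+/n$.
This function is nonnegative and $1$-Lipschitz. By \eqref{eq:var},
\[
S(y)=B+y^2+\kappa\big(m^2-\tilde m(y)^2\big).
\]
The first line of the lemma follows from $0\le\tilde m^2\le m^2+y^2$ and $B+\kappa m^2\le W$.
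If $-m\le y\le0$, then $\tilde m\le m-|y|/n$, so $m^2-\tilde m^2\ge m|y|/n$.
Finally, $|dS/dy|\le2.02\sqrt{m^2+y^2}$ wherever the derivative exists, and $S\ge0.99(m^2+y^2)$ by \eqref{eq:B}.
This gives the Lipschitz bound.
\end{proof}

If $F(t)$ were exactly $\phi-tb$, then for $b\ne0$ rules (a)--(d) would accept the trial point with coefficient
\begin{equation}\label{eq:t}
t(b)=\begin{cases}
2&\text{if }b>m,\\
1&\text{if }-y_n<b\le m,\\
1/2&\text{if }-a<b\le-y_n,\\
-1/2&\text{if }b\le-a,
\end{cases}
\end{equation}
and the next spread would be $\hat V(b)=S(-t(b)\,b)$.
By Lemma~\ref{lem:S},
\begin{equation}\label{eq:X}
\hat V(b)\ge B+X(b),\qquad\text{where }X(b)=\begin{cases}
3.96\,b^2&\text{if }b>m,\\
b^2+\kappa mb/n&\text{if }0\le b\le m,\\
0.99\,b^2/4&\text{if }b<0 .
\end{cases}
\end{equation}

When the simplex is nearly orthogonal to the gradient, the perturbation in $b$ can be much larger than $a$, however small $\xi$ is.
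It then causes contractions and can destroy most of the spread.
The next lemma shows that the gains outweigh these losses at every level of noise.

\begin{lemma}\label{lem:affine}
Assume $V>0$. If $b$ is uniform on $[a-r,a+r]$ for some $r>0$, then $\E\log\hat V(b)\ge\log V+\gamma$.
\end{lemma}
\begin{proof}
By \eqref{eq:B}, $a>0$. We rescale the values so that $a=1$, and then $V=B+1$.
In the first two cases below we pair $b=1+v$ with $b=1-v$ and prove that
\begin{equation}\label{eq:pair}
\Pi(v):=\big(B+X(1+v)\big)\big(B+X(1-v)\big)\ge(1+4\gamma)(B+1)^2\quad\text{for all }v\ge0 .
\end{equation}
This suffices because $\frac12\log(1+4\gamma)\ge\gamma$.
Note that $X(1-v)\ge(1-v)_+^2$ always holds.

\emph{Case 1: $m\ge1$.}
Here $B\ge1$. Both of the first two lines of \eqref{eq:X} give $X(1+v)\ge(1+v)^2+\kappa m/n$. Hence
\[
\Pi(v)\ge\big(B+(1+v)^2\big)\big(B+(1-v)_+^2\big)+\kappa mB/n .
\]
The product on the right equals $(B+1)^2+2(B-1)v^2+v^4$ if $v\le1$, and it is at least $B(B+4)$ if $v\ge1$.
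In both cases it is at least $(B+1)^2$.
By \eqref{eq:B}, $(B+1)^2\le4B^2\le4NmB$.
Therefore $\Pi(v)/(B+1)^2\ge1+\kappa/(4nN)\ge1+4\gamma$.

\emph{Case 2: $m<1$ and $B\ge1/8$.}
Now $X(1+v)=3.96(1+v)^2$.
If $v\le2/3$, then $\Pi(v)\ge B^2+3.96B+3.96(5/9)^2\ge B^2+3.96B+1.2$.
If $v\ge2/3$, then $\Pi(v)\ge B(B+11)$.
In both cases $\Pi(v)-(B+1)^2\ge(B+1)/9$, where the second uses $B\ge1/8$.
Since $B\le N$ by \eqref{eq:B}, this proves \eqref{eq:pair}.

\emph{Case 3: $B<1/8$.}
Here $m<0.36$. By the concavity of the logarithm and \eqref{eq:X},
\[
\log\frac{B+X(b)}{B+1}\ge\frac{\log X(b)}{B+1},\qquad
\log X(b)\ge\log0.99+2\log|b|+\big(1_{b>m}-1_{b<0}\big)\log4 .
\]
Let $I$ be the expectation of $2\log|b|+(1_{b>m}-1_{b<0})\log4$. We claim that $I\ge0.02$.
If $r\le1$, then $b\ge0$ and $\Prob(b>m)\ge1/2$, so
\[
I\ge\frac1r\int_0^r\log(1-v^2)\,dv+\log2\ge\int_0^1\log(1-v^2)\,dv+\log2=3\log2-2>0.07 .
\]
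If $r>1$, direct integration gives
\[
I=\frac{\omega(r)+(2-m)\log2}r,\qquad\omega(r)=(r+1)\log(r+1)+(r-1)\log(r-1)-2r .
\]
The derivative of $\omega$ is $\log(r^2-1)$, so
$\omega(r)\ge\omega(\sqrt2)=2\log(1+\sqrt2)-2\sqrt2>-1.07$.
As $(2-m)\log2>1.13$, we get $I\ge0.02$ for $r\le3$.
For $r\ge3$ the derivative exceeds $2$ and $\omega(3)=10\log2-6>0.9$, so $\omega(r)\ge0.3r$ and $I\ge0.3$.
This proves the claim. Consequently,
\[
\E\log\hat V(b)-\log V\ge\tfrac89(0.02+\log0.99)>\gamma . \qedhere
\]
\end{proof}

\subsection{Smooth Functions}

It remains to show that the extrapolation error is too small to cancel this drift.
The reason is that the error is of order $\delta^2$, while the perturbation changes the function values at order $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $b$ be as in \eqref{eq:amb}, and put
\[
z=15\nu\delta^2,\qquad\sigma=\frac{\xi\delta\|\bg\|}{\sqrt N},\qquad\beta=\frac{15c_0}{N^3H},\qquad\hat U=\log\frac{\sqrt{\hat V(b)}}G .
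\]
We take $c_0$ so small that $49\beta\le1/N$.
The hypotheses give $z/\sigma\le\beta$, $p\le\beta$, and $5\theta\le\beta$.
By Lemma~\ref{lem:marginal}, the density of $b$ is at most $1/(2\sigma)$.
Thus $|b|/\sigma$ stochastically dominates a uniform variable on $[0,1]$, and
\begin{equation}\label{eq:dominate}
\E\log|b|\ge\log\sigma-1,\qquad\E\min\Big(1,\frac z{|b|}\Big)\le\beta\Big(1+\log\frac1\beta\Big).
\end{equation}
We also note that $\sqrt{\hat V(b)}\ge|b|/3$ by \eqref{eq:X}.

\emph{Step 1: the drift in the model.}
Let $M=G\exp(\E\hat U)$.
Lemmas~\ref{lem:marginal} and~\ref{lem:affine} give $\sqrt V\le e^{-\gamma/2}M$, which also holds trivially when $V=0$.
By \eqref{eq:dominate}, $\sigma\le9M$.
Since $G\le2\|\bg\|$, we have $\alpha\delta G\le\gamma\sigma/100\le0.09\gamma M$. Hence
\[
Ge^U=\sqrt V+\alpha\delta G\le(e^{-\gamma/2}+0.09\gamma)M\le(1-0.4\gamma)M,
\]
and so $\E\hat U\ge U+0.4\gamma$.

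\emph{Step 2: the method usually follows the model.}
Let $\mathcal G$ be the event that no shrink is forced and $b$ is at distance more than $12z$ from each of $m$, $0$, $-y_n$, and $-a$.
Its complement has probability at most $p+48z/\sigma\le49\beta$.

On $\mathcal G$, Lemma~\ref{lem:extra} shows that $F(1)$ compares with $f_1$, $f_n$, and $f_N$ in the same way as $\phi-b$ does.
The second test in rule (a), (c), or (d) then succeeds.
Indeed, if $b>12z$, then $F(2)-F(1)\le-b+2z<0$.
If $b<-12z$, then $F(\frac12)-F(1)\le b/2+2z<0$ and $F(-\frac12)\le\phi+b/2+z<f_N$.
So the method accepts $\xx(t(b))$ on $\mathcal G$.
This proves the bound on the probability of a shrink.

\emph{Step 3: the error in the drift.}
On $\mathcal G$, Lemmas~\ref{lem:extra} and~\ref{lem:S} give
\[
\sqrt{V'}\ge\sqrt{\hat V(b)}-2z\ge\sqrt{\hat V(b)}\,\Big(1-\frac{6z}{|b|}\Big),\qquad\text{where }\frac{6z}{|b|}\le\frac12 .
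\]
By Lemma~\ref{lem:size} and \eqref{eq:Lip}, $G'\le G+5\nu\delta\le(1+\beta)G$.
Therefore $U'\ge\hat U-12z/|b|-\beta$ on $\mathcal G$.

Outside $\mathcal G$ we use a crude bound.
By \eqref{eq:Ubounds}, $|b|\le\sqrt W+\xi\delta G\le2G\delta$, so $\hat V(b)\le W+4b^2\le25G^2\delta^2$.
Since $e^{U'}\ge\alpha\delta/4$, we get $U'\ge\hat U-\log(20/\alpha)$.

Taking expectations and using \eqref{eq:dominate},
\[
\E\hat U-\E U'\le\beta\Big(13+12\log\frac1\beta+49\log\frac{20}\alpha\Big)\le\frac{Cc_0(1+\log(1/c_0))}{N^3},
\]
where $C$ does not depend on $c_0$.
For a small enough absolute constant $c_0$, this is at most $0.15\gamma$.
Together with Step~1, this proves the theorem.
\end{proof}

\section{Complexity Analysis}\label{sec:complexity}

Throughout this section, $f\in C^{1,1}_\nu(\R^n)$, and $p$ and $\theta$ are as in \eqref{eq:params}.
A subscript $k$ on $\delta$, $U$, or $\bar f$ refers to $\Theta_k$, whose best vertex is $\xx_1^{(k)}$.
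The $\sigma$-algebra $\cF_k$ is generated by the random choices made before iteration $k$.
For a stopping time $K$, let $Q(K)$ be the number of function evaluations used to obtain $\Theta_K$.
Every iteration uses an evaluation, so $\E Q(K)<\infty$ implies that $K$ is almost surely finite.

We will sum conditional drift inequalities over $k<K$.
This always means summing over $k<\min(K,j)$, where all variables involved are bounded, taking expectations, and letting $j\to\infty$.
To a gradient level $\varepsilon>0$ we attach a size threshold and a unit of decrease:
\begin{equation}\label{eq:rhotau}
\rho(\varepsilon)=\frac{\theta\varepsilon}{2\nu},\qquad\tau(\varepsilon)=\frac{\xi\varepsilon\rho(\varepsilon)}N=\frac{c_0\xi^2\varepsilon^2}{2\nu N^5H}.
\end{equation}
The first lemma reduces the analysis to counting the iterations above the threshold.

\begin{lemma}\label{lem:count}
Let $K$ be a stopping time, and let $\varepsilon_0\ge\varepsilon_1\ge\dots$ be positive, with $\varepsilon_k$ being $\cF_k$-measurable.
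Assume that, for each $k<K$, some vertex of $\Theta_k$ has a gradient of norm at least $\varepsilon_k$.
Put $\rho_k=\rho(\varepsilon_k)$, and let $L$ be the expected number of $k<K$ with $\delta_k>\rho_k$. Then
\[
\E Q(K)\le CN^3\Big(H+HL+\Big|\log\frac{\delta_0}{\rho_0}\Big|\Big).
\]
\end{lemma}
\begin{proof}
Let $\Psi_k=(\log(6\rho_k)-U_k)_+$.
By \eqref{eq:Ubounds} and Lemma~\ref{lem:size}, $\Psi_{k+1}\le\Psi_k+\log(8/\alpha)$ in every iteration, and $\Psi_0\le CH+|\log(\delta_0/\rho_0)|$.

Call an iteration $k<K$ small if $\delta_k\le\rho_k$.
In a small iteration $\|\bg\|\ge\varepsilon_k-\nu\delta_k\ge\varepsilon_k/2$, so Theorem~\ref{thm:growth} applies.
Moreover, both $U_k$ and $U_{k+1}$ are at most $\log(6\rho_k)$, and $\rho_{k+1}\le\rho_k$.
Thus $\Psi_{k+1}-\Psi_k\le U_k-U_{k+1}$, whose conditional expectation is at most $-\gamma/4$.
Summing over $k<K$ shows that the expected number of small iterations is at most
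\[
\frac4\gamma\Big(\Psi_0+L\log\frac8\alpha\Big).
\]
A small iteration costs at most three evaluations in conditional expectation.
Any other iteration costs at most $n+2$, and the initial simplex costs $N$.
\end{proof}

The second lemma is used to count the other iterations.

\begin{lemma}\label{lem:large}
Let $\varepsilon>0$, $\rho=\rho(\varepsilon)$, $\tau=\tau(\varepsilon)$, and $w=\delta/(\rho+\delta)$.
The following statements hold in any iteration.
\begin{enumerate}
\item The increment $\log(\rho+\delta')-\log(\rho+\delta)$ is at most $2w$. It is at most $\xi w$ if the iteration is not an expansion, and at most $-w/2$ if it is a shrink.
\item For each trial point, each $h\in\R$, and each $\lambda>0$,
\[
\Prob\big(h-\lambda\tau w<F(t)<h,\ \|Df(\xx(t))\|\ge\varepsilon\big)\le2\lambda .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The increment is at most $w(\delta'/\delta-1)$, so the first statement follows from Lemma~\ref{lem:size}.
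The point $\xx(t)$ is uniform in a ball of radius at least $\xi\delta/2$.
By Lemma~\ref{lem:slab}, the probability in the second statement is at most
\[
\frac{n\lambda\tau w}{2\varepsilon}\Big(\frac2{\xi\delta}+\frac\nu\varepsilon\Big)\le\lambda\Big(\frac\rho{\rho+\delta}+\frac{\xi\nu\rho}{2\varepsilon}\Big)\le2\lambda . \qedhere
\]
\end{proof}

\subsection{Convex Functions}

Let $f$ be convex with minimum value $f^\star$.
We measure progress by the average gap $\Delta_k=\bar f_k-f^\star$, and write $\mathcal L=\{\bu: f(\bu)\le\max_{\Theta_0}f\}$ for the initial level set.

\begin{theorem}\label{thm:convex}
Assume $f\in C^{1,1}_\nu(\R^n)$ is convex and attains its minimum.
Run Algorithm~\ref{alg} from any simplex, with any $\xi\in(0,1/2]$ and with $p=0$ or, more generally, $p\le c_0/(N^3H)$.
Let $0<\eta<\Delta_0$, and let $K$ be the first $k$ with $\Delta_k\le\eta$.
\begin{enumerate}
\item If every point of $\mathcal L$ is within distance $R$ of a minimizer, then
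\[
\E Q(K)\le C\,\frac{N^9H^2}{\xi^2}\cdot\frac{\nu R^2}\eta+CN^3H\Big|\log\frac{\nu R\delta_0}{\Delta_0}\Big| .
\]
\item If $f$ is $\mu$-strongly convex, then
\[
\E Q(K)\le C\,\frac{N^9H^2}{\xi^2}\cdot\frac\nu\mu\Big(1+\log\frac{\Delta_0}\eta\Big)+CN^3H\Big|\log\frac{\nu\delta_0}{\sqrt{\mu\Delta_0}}\Big| .
\]
\end{enumerate}
In both cases the values at all vertices converge to $f^\star$ almost surely.
In the second case all vertices converge to the minimizer almost surely.
\end{theorem}
\begin{proof}
By convexity, a shrink does not increase the value at any vertex.
Hence $\Delta_k$ is nonincreasing and all vertices stay in $\mathcal L$.
In the two cases we put, respectively,
\[
\psi(s)=\frac s{2R},\quad A=\frac{\nu R^2}\eta\qquad\text{and}\qquad\psi(s)=\sqrt{\mu s},\quad A=\frac\nu\mu\Big(1+\log\frac{\Delta_0}\eta\Big).
\]
Convexity gives $f-f^\star\le R\|Df\|$ on $\mathcal L$, and strong convexity gives $2\mu(f-f^\star)\le\|Df\|^2$. In either case,
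\begin{equation}\label{eq:psi}
\|Df(\bu)\|\ge\psi(s)\quad\text{whenever }\bu\in\mathcal L\text{ and }f(\bu)-f^\star\ge s/2 .
\end{equation}
We also have $\psi(s)^2\le\nu s$ for $0<s\le\Delta_0$, because $\Delta_0\le\nu R^2/2$ in the first case and $\mu\le\nu$ in the second.

Let $\varepsilon_k=\psi(\max(\Delta_k,\eta))$ and $\rho_k=\rho(\varepsilon_k)$.
By \eqref{eq:psi} at the worst vertex, the hypothesis of Lemma~\ref{lem:count} holds.
To bound $L$, define
\[
J(s)=\int_0^s\frac{du}{\tau(\psi(\max(u,\eta)))},\qquad\Phi_k=\log(\rho_k+\delta_k)+240N\,J(\Delta_k).
\]
Fix $k<K$, and let $\tau$ and $w$ be as in Lemma~\ref{lem:large} with $\varepsilon=\varepsilon_k$.
Then $\tau\le\varepsilon_k^2/(2\nu)\le\Delta_k/2$.
Since $\rho_{k+1}\le\rho_k$ and the integrand of $J$ is nonincreasing,
\begin{equation}\label{eq:Phi}
\Phi_{k+1}-\Phi_k\le\log\frac{\rho_k+\delta_{k+1}}{\rho_k+\delta_k}-\frac{240N}\tau(\Delta_k-\Delta_{k+1}).
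\end{equation}

Call the iteration bad if it accepts a point whose value exceeds $f_N-\tau w/80$.
Such a point has a value less than $f_N$ and a gap of at least $\Delta_k/2$.
By \eqref{eq:psi}, its gradient has norm at least $\varepsilon_k$.
Lemma~\ref{lem:large} with $\lambda=1/80$, applied to the four trial points, shows that the iteration is bad with probability at most $1/10$.

The right-hand side of \eqref{eq:Phi} is at most $2w$ in a bad iteration and at most $-w/2$ in a shrink.
In every other iteration $N(\Delta_k-\Delta_{k+1})\ge\tau w/80$, so it is at most $2w-3w$. Therefore
\[
\E[\Phi_{k+1}-\Phi_k\mid\cF_k]\le\frac1{10}\cdot2w-\frac9{10}\cdot\frac w2=-\frac w4 .
\]
Now $w>1/2$ whenever $\delta_k>\rho_k$, and $\Phi_k\ge\log\rho(\psi(\eta))$ for all $k$. Summing over $k<K$ gives
\[
L\le8\Big[\log\Big(1+\frac{\delta_0}{\rho_0}\Big)+\log\frac{\psi(\Delta_0)}{\psi(\eta)}+240N\,J(\Delta_0)\Big].
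\]
By \eqref{eq:rhotau} and direct integration, $J(\Delta_0)\le CN^5HA/\xi^2$.
We also have $A\ge1$, $\log(\psi(\Delta_0)/\psi(\eta))\le\log(\Delta_0/\eta)\le A$, and
\[
\Big|\log\frac{\delta_0}{\rho_0}\Big|\le\Big|\log\frac{\nu\delta_0}{\psi(\Delta_0)}\Big|+CH .
\]
Lemma~\ref{lem:count} now yields both bounds.

Since $K$ is almost surely finite for every $\eta$, the monotone sequence $\Delta_k$ tends to zero almost surely.
Each vertex has a gap of at most $N\Delta_k$, which proves the last two statements.
\end{proof}

In particular, on McKinnon's function \eqref{eq:McK}, the perturbed method converges almost surely to the minimizer from every triangle and for every $\xi\in(0,1/2]$.

\subsection{Nonconvex Functions}

Without convexity, a shrink can raise the values at all vertices except the best one.
The decrease at those vertices can then be lost and earned again many times, so we measure progress at the best vertex only.
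The forced shrinks limit how long a large simplex can go without improving it.

\begin{theorem}\label{thm:nonconvex}
Assume $f\in C^{1,1}_\nu(\R^n)$ and $f\ge f^\star$ on $\R^n$.
Run Algorithm~\ref{alg} from any simplex with
\begin{equation}\label{eq:p}
8\xi\le p\le\frac{c_0}{N^3H}.
\end{equation}
Let $\Delta=f(\xx_1^{(0)})-f^\star$ and $0<\varepsilon<\|Df(\xx_1^{(0)})\|$, and let $K$ be the first $k$ with $\|Df(\xx_1^{(k)})\|\le\varepsilon$. Then
\[
\E Q(K)\le C\,\frac{N^8H^2}{p^2\xi^2}\cdot\frac{\nu\Delta}{\varepsilon^2}+\frac{CN^3H}p\Big|\log\frac{\nu\delta_0}\varepsilon\Big| .
\]
Moreover, $\liminf_{k\to\infty}\|Df(\xx_1^{(k)})\|=0$ almost surely.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:count} applies with $\varepsilon_k=\varepsilon$.
Let $\rho=\rho(\varepsilon)$, $\tau=\tau(\varepsilon)$, and $\lambda=p/32$, and define
\[
\Phi_k=\log\Big(1+\frac{\delta_k}\rho\Big)+\frac2{\lambda\tau}\big(f(\xx_1^{(k)})-f^\star\big)\ge0 .
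\]
The second term never increases.
Fix $k<K$ and let $w=\delta_k/(\rho+\delta_k)$.
By Lemma~\ref{lem:large}, the increment $\Phi_{k+1}-\Phi_k$ is at most $-w/2$ in a forced shrink and at most $\xi w$ in any other iteration that is not an expansion.
It is at most $0$ in an expansion with $F(2)\le f_1-\lambda\tau w$.

In the remaining expansions the increment is at most $2w\le2$, we have $f_1-\lambda\tau w<F(2)<f_1$, and $\xx(2)$ becomes the best vertex.
Then either $K=k+1$ or $\|Df(\xx(2))\|\ge\varepsilon$, and by Lemma~\ref{lem:large} the latter outcome has probability at most $2\lambda$. Hence
\[
\E[\Phi_{k+1}-\Phi_k\mid\cF_k]\le\Big(-\frac p2+\xi+4\lambda\Big)w+2\,\Prob(K=k+1\mid\cF_k).
\]
The coefficient of $w$ is at most $-p/4$ by \eqref{eq:p}.
Summing over $k<K$ gives
\[
L\le\frac8p(\Phi_0+2)\le\frac Cp\Big(H+\Big|\log\frac{\nu\delta_0}\varepsilon\Big|+\frac{N^5H}{p\xi^2}\cdot\frac{\nu\Delta}{\varepsilon^2}\Big).
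\]
Since $\varepsilon^2\le2\nu\Delta$, the first term in the parentheses is absorbed by the last, and Lemma~\ref{lem:count} gives the bound.
For the final statement, apply the bound to the run that starts from $\Theta_j$, with $\varepsilon=1/i$, for all positive integers $i$ and $j$.
\end{proof}

The choice $p=8\xi$ satisfies \eqref{eq:p} whenever $\xi$ is at most a small absolute constant times $N^{-4}$.
With this choice the algorithm has a single parameter, which can be arbitrarily close to its value $0$ in the standard method.
Theorems~\ref{thm:convex} and~\ref{thm:nonconvex} then both apply.

\subsection{A Lower Bound}

One might hope that the method always amplifies a perturbation at an exponential rate, so that the complexity would depend only on $\log(1/\xi)$.
A flat triangle that zigzags toward the minimizer shows that this is false.

\begin{theorem}\label{thm:lower}
Let $n=2$, $f(\bu)=\|\bu\|^2$, $p=0$, and $0<\xi\le10^{-4}$.
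There is a nondegenerate triangle $\Theta_0$ with $1\le\delta_0\le2$ and $\Delta_0\le5$ such that, for every outcome of the random choices, $f(\xx_1^{(k)})>1$ for all $k\le(10\xi)^{-1/3}-3$.
\end{theorem}
\begin{proof}
Let $M=\lfloor(10\xi)^{-1/3}\rfloor\ge10$, $h=1/M$, and $\bu_j=((-1)^j,\,2-jh)$ for $0\le j\le M$.
These points satisfy
\[
\bu_{j+3}=\bu_{j+1}+\bu_{j+2}-\bu_j,\qquad2\le f(\bu_j)\le5,\qquad f(\bu_j)-f(\bu_{j+1})\ge2h .
\]
Moving each of them by at most $h/10$ changes its value by less than $h/2$, so the values remain strictly decreasing and greater than $1$.

Take $\Theta_0=\{\bu_0,\bu_1,\bu_2\}$, whose first coordinates already give $\delta_0\ge1$.
We prove by induction that, for $k\le M-2$, all earlier iterations accept $\xx(1)$ and $\Theta_k=\{\bv_k,\bv_{k+1},\bv_{k+2}\}$, where the errors $\be_j=\bv_j-\bu_j$ satisfy $\|\be_j\|\le h/10$.
The vertices of such a triangle lie within $1.11$ of $(0,2-(k+1)h)$, so $\delta_k\le2$.

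Suppose the claim holds up to some $k\le M-3$.
The worst vertex is $\bv_k$, and we put $\bv_{k+3}=\xx(1)$.
For $j\le k$,
\[
\be_{j+3}-\be_{j+1}=\be_{j+2}-\be_j+\xi\delta_j\bz_j,\qquad\be_0=\be_1=\be_2=\mathbf 0 .
\]
Hence $\|\be_{j+3}-\be_{j+1}\|\le2\xi M$ for $j\le k$.
Adding at most $M/2$ such differences gives $\|\be_{k+3}\|\le\xi M^2\le h/10$.
It follows that $F(1)<f_1$, so rule (a) evaluates $\xx(2)=2\bv_{k+3}-(\bv_{k+1}+\bv_{k+2})/2$.

The first coordinate of $\xx(2)$ is at least $1.97$ in absolute value, and that of $\xx(1)$ is at most $1.01$.
Their second coordinates differ by at most $0.17$, and that of $\xx(1)$ lies in $[0,2.01]$. Thus
\[
F(2)-F(1)\ge1.97^2-1.01^2-2\cdot2.01\cdot0.17>0 .
\]
So $\xx(1)$ is accepted, which completes the induction.
\end{proof}

\subsection{Comparison with Similar Results}

The method of \cite{CWY} finds an $\varepsilon$-stationary point in $\mathcal O(n^3/\varepsilon^2)$ iterations, provided that the radius of its regular simplex is chosen from $\nu$ and $\varepsilon$.
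The method of \cite{CHW} uses a regular simplex and a sufficient decrease test.
It needs $\mathcal O(n^3/\varepsilon^2)$, $\mathcal O(n^2/\eta)$, and $\mathcal O(n^2\log(1/\eta))$ iterations in the nonconvex, convex, and strongly convex cases.

Theorems~\ref{thm:convex} and~\ref{thm:nonconvex} have the same orders in the accuracy, which are also those of gradient descent, and considerably larger powers of $n$.
What they add is that the simplex may expand, contract, and become arbitrarily flat under the original rules.
The parameters do not depend on $\nu$, $\mu$, or the accuracy.
An initial simplex that is much too small or too large costs only a logarithmic term.
Since Algorithm~\ref{alg} uses only comparisons, its iterates are also unchanged when $f$ is composed with a strictly increasing function.

\section{Discussion}\label{sec:discussion}

We have shown that the failure of the Nelder--Mead method on smooth strongly convex functions does not survive small random perturbations of its steps, in any dimension.
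The perturbation has two tasks in the proof.
It makes a very small spread unlikely, and it makes a very small improvement unlikely.
The control of the step length is then done by the original rules, as Theorem~\ref{thm:growth} shows.

Several questions remain.
We have not tried to minimize the powers of $n$, and for strongly convex functions the exponent of $1/\xi$ is only located between $1/3$ and $2$.
We do not know whether Theorem~\ref{thm:nonconvex} has a counterpart with $p=0$.
Cases~2 and~3 of Lemma~\ref{lem:affine} use the standard coefficients, so the dimension-dependent coefficients of \cite{GH} would need a further argument.

Finally, our perturbation is isotropic and breaks the affine invariance of the standard method.
The bounds therefore do not show any benefit from adapting the simplex to an ill-conditioned function.
Nor do they decide whether the unperturbed method converges from almost every initial simplex, since we use fresh randomness in each iteration.

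\end{document}
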